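# Fully Dynamic $k$-Center in $O(k+\log\Delta)$ Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we maintain a $(2+\varepsilon)$-approximate $k$-center solution in an arbitrary metric space, under insertions and deletions by an oblivious adversary, in $O(k+\log\Delta)$ expected amortized time. Here $\Delta$ is the aspect ratio. The best previous bound was $O((k+\log n)\log n\log\Delta)$. Ours is independent of the number of points $n$, and it matches the $\Omega(k)$ lower bound up to a constant factor whenever $k\ge\log\Delta$. We also show that obliviousness is necessary: against an adaptive adversary, the best ratio achievable in $\mathrm{poly}(k,\log N)$ amortized time over $N$ updates is exactly $4$.

## 1. Introduction

A set $P$ of *active* points in a metric space, initially empty, undergoes insertions and deletions. After each update we must output a set $C$ of at most $k$ active points with small *radius* $\max_{p\in P}d(p,C)$. Let $\mathrm{OPT}$ be the optimal radius. All our results hold whether or not the optimal centers are required to be active. Let $n$ bound $|P|$.

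An *oblivious* adversary fixes the updates in advance. An *adaptive* adversary chooses them after seeing earlier outputs. In both cases the metric is fixed in advance.

### Previous results

Ratios below $2$ are NP-hard to achieve [11]. Any bounded ratio requires $\Omega(k)$ amortized distance queries, and for constant ratios this holds even with constant $\Delta$ [1, 2]. The upper bounds for ratio $2+\varepsilon$ are as follows.

| Source | Update time | Guarantee |
|---|---|---|
| Chan, Guerqin, Sozio [3] | $O(k^2\varepsilon^{-1}\log\Delta)$ | expected amortized |
| Bateni et al. [1, 2] | $O((k+\log n)\varepsilon^{-1}\log n\log\Delta)$ | expected amortized |
| Moretti et al. [4] | $O(k\varepsilon^{-1}\log\Delta+\log n)$ | deterministic amortized; **deletion times known on arrival** |
| Theorem 1 | $O(k\varepsilon^{-1}\log(2/\varepsilon)+\log\Delta)$ | expected amortized |
| Theorem 2 | $O(k\varepsilon^{-1}\log\Delta)$ | expected, for each update |

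To our knowledge, the bound of [1, 2] has remained the best for the fully dynamic problem. Later algorithms accept larger ratios in exchange for other guarantees.

- Bhattacharya et al. [5] obtain ratio $20$ with $\tilde O(k)$ update time and constant recourse.
- Grilnberger and Skarlatos [6] obtain a constant ratio with $\tilde O(k)$ worst-case time against an adaptive adversary.
- Banihashem et al. [8], improving on Biabani et al. [7], obtain ratio $4+\varepsilon$ against an adaptive adversary in amortized time $k^{2.5}d\cdot\mathrm{poly}(\varepsilon^{-1},\log N)$, for $N$ updates in $\mathbb R^d$.

The adaptive lower bound in [2] needs an adversary that also chooses the distances online. It does not apply to a fixed metric.

### New results

**Theorem 1.** Against an oblivious adversary, a $(2+\varepsilon)$-approximate $k$-center solution can be maintained in expected amortized time
$$O\big(k\,\varepsilon^{-1}\log(2/\varepsilon)+\log\Delta\big).$$

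**Theorem 2.** Against an oblivious adversary, a $(2+\varepsilon)$-approximate solution and its clusters can be maintained so that every individual update takes expected time $O(k\varepsilon^{-1}\log\Delta)$.

Both algorithms are always correct, and both also report a $(2+\varepsilon)$-approximation of $\mathrm{OPT}$. For fixed $\varepsilon$ and $k\ge\log\Delta$, the amortized complexity of the problem is therefore $\Theta(k)$. We do not claim that the additive $\log\Delta$ is necessary.

Theorem 2 improves on [1] by at least a factor $\log n$ for all parameters, removes the amortization, and retains constant-time membership queries. Theorem 1 outputs only the centers, so finding a given point's center takes $O(k)$ time.

**Theorem 3.** Consider an adaptive adversary that makes at most $N$ updates.

(a) Let $3\le k\le N/2$. Any algorithm that, with probability at least $1/2$, keeps its ratio below $4$ throughout must make $\Omega(N^{6/5})$ distance queries in expectation on some input. This holds even for distances in $\{1,2,3,4\}$.

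(b) Ratio $4$ can be maintained with high probability in $O(k^2\log^2N)$ amortized time.

### Approach and credits

Like [1], we use threshold graphs [10] and random greedy independent sets. Section 3 maintains one such set in $O(k)$ time. The analysis in [1] pays $k$ for each of $O(\log n)$ reassigned points [13]. We instead count only the comparisons that change. The argument is related to the sensitivity bound of [12] and to the martingale analysis of random greedy in [14].

Sections 4–6 remove the factor $\log\Delta$ by working mainly at scales near the current optimum. The difficulty is that many points may have to move down through many scales as the optimum falls. We regroup these points around random pivots, and show that each point costs $O(k+\log\Delta)$ on average over its whole life.

We use several standard ideas: a random pivot outlives half its competitors [15, 3], dyadic rebuilding [16], hierarchical nets with neighbor lists [17, 18], and widely spaced scales [19]. Theorem 3(b) adapts the layered sampling of [20, 5].

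## 2. Conventions

As in [2], the distance between any two points inserted so far can be queried. Distance queries, arithmetic, and drawing a uniform random real take constant time. Distinct simultaneously active points have distance in $[1,\Delta]$, where $\Delta\ge2$ is known. We assume $0<\varepsilon\le1$. A reinserted point counts as a new point. When $|P|\le k$, we output $P$.

A set is *$r$-separated* if its pairwise distances exceed $r$. It is *$r$-dense* in $P$ if every point of $P$ is within $r$ of it. For $|P|>k$, define
$$D=\max_{S\subseteq P,\ |S|=k+1}\ \min_{p\ne q\in S}d(p,q).$$
Two of any $k+1$ points share an optimal center, so $D\le2\,\mathrm{OPT}$.

We use Gonzalez's algorithm [9] in the following form. Given a set $X$ and an integer $m$, it finds in $O(m|X|)$ time a value $R$ and an $R$-dense subset of at most $m$ points. If $R>0$, then $X$ contains $m+1$ points at pairwise distance at least $R$.

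Through Section 6 the update sequence is fixed. Order all points by deletion time, placing points that are never deleted last in a fixed order. A point *outlives* those before it. This order is used only in the analysis.

## 3. One radius in $O(k)$ time

Give the points of a set $V$ independent uniform ranks. The *$\rho$-greedy run* starts with all points uncovered. It repeatedly makes the uncovered point of least rank a center. The uncovered points within $\rho$ of that center form its cluster and become covered. The run stops when it has $k+1$ centers or everything is covered.

The centers are $\rho$-separated. If there are at most $k$ of them, they are $\rho$-dense in $V$.

**Lemma 4.** If the updates to $V$ are independent of the ranks, the $\rho$-greedy run can be maintained in expected time $O(1+\min\{k,|V|\})$ per update.

*Proof.* Store the centers in rank order. Store each cluster, and the uncovered remainder, as a doubly linked list, with pointers from points to their entries and lists.

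To process an update, sweep through the old and new runs together. Let $A$ and $A'$ be their current uncovered sets, and let $Z=A\triangle A'$. Initially $|Z|=1$. The set $A$ is represented by the old lists not yet reached. We store $Z$ explicitly, which also represents $A'$.

A step takes the point $c$ of least rank in $A\cup A'$ and makes it a center in each run in which it is uncovered. This point is either the next old center or a member of $Z$, so it is found in $O(1+|Z|)$ time. There are two cases.

- If $c\in A\cap A'$, its old and new clusters differ only in points of $Z$. We edit the old list in $O(1+|Z|)$ time.
- If $c\in Z$, we perform the step directly in $O(|A\cup A'|)$ time.

Stop the sweep when one run has $k+1$ centers or $A\cup A'$ is empty. This takes at most $\min\{2k+2,|V|+1\}$ steps.

If the runs now have equally many centers, correct the remainder in $O(1+|Z|)$ time. Otherwise their counts differ by some $e\ge1$. Complete the new run directly, which needs at most $e$ further centers and $O(e|A\cup A'|)$ time. At least $e$ earlier steps had $c\in Z$, and $A\cup A'$ only shrinks, so this cost can be charged to those steps.

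Given the earlier steps, $c$ is uniform in $A\cup A'$. Put $a=|A\cup A'|$. The conditional expected cost of a step is
$$O\big(1+|Z|+(|Z|/a)\cdot a\big)=O(1+|Z|).$$

Let $m$ count the pairs in $Z\times(A\cap A')$ at distance at most $\rho$. If $c\in A\cap A'$, the points of $Z$ within $\rho$ of $c$ leave $Z$, and none enter. If $c\in Z$, only points of $A\cap A'$ within $\rho$ of $c$ can enter. So the expected change in $|Z|$ is at most $-m/a+m/a=0$. Hence $\mathbb E|Z|\le1$ at every step of the stopped sweep. Summing over the steps proves the lemma. ∎

**Proof of Theorem 2.** Apply Lemma 4 to $P$ at the radii $1,(1+\varepsilon/2),(1+\varepsilon/2)^2,\dots$, ending with the first that is at least $\Delta$. Output the run of smallest radius that has at most $k$ centers. Every radius at least $D$ qualifies, so the chosen radius is at most $(1+\varepsilon/2)D\le(2+\varepsilon)\mathrm{OPT}$. ∎

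## 4. Testing a scale

Put $K=2k+1$. A set is *$r$-wide* if it has an $r$-separated subset of size $K$, and *$r$-narrow* otherwise. A union of fewer than $K$ sets of diameter at most $r$ is $r$-narrow.

Our algorithm will choose which points to test according to the results of earlier tests. Lemma 4 does not allow this feedback, so we use a separate, coarser structure.

**Lemma 5.** Fix $r$, and let $V\subseteq P$ be initially empty. Points leave $V$ exactly when they are deleted from $P$. Insertions into $V$, and queries, may depend on all past random choices. There is a *tester* that answers each query in one of two ways:

- **wide**, in which case $V$ is $r$-wide;
- with a **cover**: a partition of $V$ into *buckets*, and a grouping of the buckets into fewer than $K$ *parts*, each of diameter at most $6r$.

A cover is reported by listing the buckets with their parts, and the points whose bucket has changed since the previous cover. The expected total time for $u$ updates and $q$ queries is $O(K\,\mathbb E[u+Kq])$.

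*Proof.* Keep a stack of *pivots*, which may include deleted points. Each pivot has a *span*, a power of two. A point of $V$ belongs to the bucket of the earliest pivot on the stack within distance $r$. If there is none, it belongs to the set $U$. Also keep a clock, initially $0$, and a cap $L$, initially $\infty$.

A *tick* increments the clock. Let $\sigma$ be the largest power of two dividing the new value. The tick pops all pivots of span at most $\sigma$, returns their buckets to $U$, and sets $L\leftarrow\max(L,\sigma)$.

An update performs one tick and then inserts or removes the point. A query performs $K$ ticks. It then repeats the following *push* while $U\neq\emptyset$ and fewer than $K$ pivots on the stack are active:

> Let $\sigma$ be the largest power of two with $2\sigma\le|U|+1$, and set $L\leftarrow\min(L,\sigma)$. Push a uniformly random point of $U$ with span $L$, and form its bucket by scanning $U$.

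The pivots on the stack are $r$-separated, so if $K$ are active, answer wide. Otherwise $U$ is empty. Take one member from each nonempty bucket and greedily select a maximal $r$-separated subset of these members. If its size reaches $K$, stop and answer wide. Otherwise assign each bucket to a selected point within $r$ of its member. Each resulting part lies within $3r$ of its selected point, so this is a cover.

It remains to bound the time. Spans are nonincreasing up the stack and are all at least $L$. The *window* of a pivot of span $\sigma$ is the interval $[a\sigma,(a+1)\sigma)$, with $a$ an integer, that contains the clock value at its push. The pivot is popped exactly when the clock leaves its window.

*A push of span $\sigma$ has $2\sigma-1\le|U|<6\sigma$.* The lower bound is immediate. For the upper bound, let $J$ be the aligned interval of length $2\sigma$ containing the clock. When the clock entered $J$, we had $L\ge2\sigma$. Consider the first push during $J$ of span at most $\sigma$. Just before it, $|U|<4\sigma$ and every pivot on the stack had span at least $2\sigma$. Those pivots remain throughout $J$, and at most $2\sigma$ points are inserted during $J$. This gives the bound.

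Let $\tau=u+Kq$ be the final clock value, and let $S$ be the sum of the spans of all pivots ever pushed.

*The total time is $O(S+K\tau)$.* Pushes, pops, scans of the stack at insertions, and recording bucket changes cost $O(S+\tau)$. The last stage of a query costs $O(K)$ per pivot on the stack. At most $K$ of these pivots are active. At most $u$ pivots are ever deleted while on the stack, and one of span $\sigma$ is seen by at most $1+\sigma/K$ queries. So these stages cost $O(K^2q+Ku+S)$.

*Finally, $\mathbb E S=O(K\,\mathbb E\tau)$.* Call a pivot of span $\sigma$ *durable* if it outlives at least $\sigma-1$ points of the set $U$ it was drawn from. Given the past, this has probability at least $1/2$. At most $\sigma-1$ deletions occur between its push and its pop, so a durable pivot is active for as long as it is on the stack.

Fix an integer $t$. Among the durable pivots whose windows contain $t$, let $c$ be the last one pushed. We claim that every other such pivot $c'$ was still on the stack when $c$ was pushed. The two windows are nested, so otherwise the window of $c'$ lies strictly inside that of $c$. But then pushing $c'$ left $L$ below the span of $c$, and no later tick inside the window of $c$ can raise $L$ to that span. This is a contradiction.

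By the condition for pushing, at most $K$ durable pivots therefore have windows containing $t$. All windows lie in $[0,2\tau)$, so the durable spans sum to at most $2K\tau$. Hence $\mathbb ES\le4K\,\mathbb E\tau$. ∎

## 5. Following the scale of the optimum

Set
$$\beta=2000/\varepsilon,\qquad r_i=\beta^i,\qquad \Lambda=\lceil\log_\beta(20\Delta)\rceil=O(\log\Delta).$$
Divide the $T$ updates into *phases* of $k$ updates. We may assume $T\ge k$, since the first $k$ updates can be buffered.

**Proposition 6.** In expected total time $O((k+\Lambda)T)$, one can maintain an integer $f\in[0,\Lambda]$, constant within each phase, and subsets $V_{-1},\dots,V_\Lambda,Y$ of $P$, such that after each update:

(a) $D>r_{f-1}/20$ if $|P|>k$;

(b) $V_{f-1}$ is $7r_{f-2}$-dense in $P$;

(c) $Y$ is $7r_f$-dense in $P$.

The sets $V_i$ together undergo $O(T)$ updates in expectation. The set $Y$ is reset between phases and receives at most $3k$ insertions per phase, counting its initial members.

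### 5.1 The state

We call $f$ the *floor*. Initially $f=0$. We keep a stack of *saved floors*, increasing from $0$ to $f$. Every active point has a *level*, which is a saved floor. We maintain two kinds of partition.

1. The points of level $g$ are partitioned into *cells* of diameter at most $2r_{g-2}$.
2. For each saved floor $g$, the points of level at most $g$ have a partition $\Pi_g$ into at most $3k$ *groups* of diameter at most $7r_g$.

Each cell and group has one of its active members as *representative*. Whenever a point becomes the representative of a cell of level $g$, we add it to $V_g$ and $V_{g-1}$ if it is absent. A point leaves $V_i$ only when it is deleted from $P$. Each $V_i$ has two testers: an *upper* one of radius $r_i$ and a *lower* one of radius $r_i/20$.

Write $\Pi_{<i}$ for the partition of the largest saved floor below $i$. It is empty if there is no such floor. We use two operations.

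**Refresh$(i)$** adds the representatives of $\Pi_{<i}$ to $V_i$. The diameter bounds give:

> $(*)$ If all levels are at most $i+1$, then after Refresh$(i)$ the set $V_i$ is $7r_{i-1}$-dense in $P$.

**Build$(g)$** is called when no level or saved floor exceeds $g$. It runs Refresh$(g)$ and queries the upper tester of $V_g$. If the answer is wide, it *fails* and changes no partition. In particular, it cannot fail if $P$ is $r_g$-narrow.

Otherwise, call the cells of level $g$ and the groups of $\Pi_{<g}$ *units*. The units partition $P$, have diameter at most $7r_{g-1}$, and have their representatives in $V_g$. Merge units whose representatives lie in the same part of the cover. This gives at most $2k$ groups of diameter at most $6r_g+14r_{g-1}\le7r_g$. Store them as $\Pi_g$, save $g$ if it is not yet saved, and set $f=g$.

**Updates within a phase.** A new point gets level $f$ and forms a singleton cell and a singleton group of $\Pi_f$. A deleted point is removed from all sets and replaced wherever it was a representative. After every update, run Refresh$(f-1)$. Let $Y$ be the set of representatives of $\Pi_f$.

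**Representation.** The partitions form one forest whose leaves are the active points. The parent of a point is its cell. The parent of a unit is a node for the bucket that held its representative at the last successful Build of the relevant floor. The parent of that bucket node is the group. A newly inserted point gets its own bucket node and group.

The forest has depth $O(\Lambda)$. Every node stores a list of its children and a representative. A deletion walks up the forest, removes empty nodes, and replaces a deleted representative by that of a remaining child. This takes $O(\Lambda)$ time. Each point also keeps an array of pointers to its copies in the sets $V_i$.

A successful Build$(g)$ need not touch every cell. It reattaches the $O(k)$ groups of $\Pi_{<g}$. It also reattaches each cell that, since the last successful Build$(g)$, was created, changed representative, or had its representative change bucket. It then attaches the nonempty bucket nodes to new groups and recomputes the representatives of these nodes and groups. Apart from $O(k)$, this work is charged to cell creations, deletions, and the tester's reports.

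### 5.2 The end of a phase

We arrange that every later phase starts with a newly built $\Pi_f$, and that
$$f=0\quad\text{or}\quad P\text{ is }(r_{f-1}/20)\text{-wide}.\tag{1}$$
At the end of a phase, first call Build$(f)$.

**If it fails, the floor rises.** In this case $P$ is $r_f$-wide. Run Gonzalez's algorithm with $m=K-1$ on the representatives of $\Pi_f$, obtaining $R$. Let $g$ be the least integer with $r_g\ge2R+14r_f$. Then $g>f$.

The set $P$ is covered by $K-1$ balls of radius $R+7r_f$, so it is $r_g$-narrow. Also $r_{g-1}<16\max(R,r_f)$, so $P$ is $(r_{g-1}/20)$-wide. This implies $g\le\Lambda$. Call Build$(g)$, which succeeds and establishes (1).

**If it succeeds, the floor may fall.** Repeat the following while $f>0$.

1. Run Refresh$(f-1)$ and query the lower tester of $V_{f-1}$. If it answers wide, stop. Otherwise, by $(*)$, $P$ is a union of fewer than $K$ sets of diameter at most $0.3r_{f-1}+14r_{f-2}$. So $P$ is $r_{f-1}$-narrow.
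2. Let $b$ be the saved floor just below $f$. Perform the *descent* of Section 5.3. It finds $g\in[b,f-1]$ such that $P$ is $r_g$-narrow and, if $g>b+1$, also $(r_{g-1}/4)$-wide. It repartitions the points of level $f$ into cells of diameter at most $2r_{g-2}$.
3. Remove $f$ from the stack and discard its nodes. Give the new cells and their points level $g$. Call Build$(g)$, which succeeds. If $g>b+1$, stop.

Every exit from this loop satisfies (1).

At least $K-k=k+1$ of the points witnessing (1) survive the next phase. If $f=0$, we have $D\ge1$ instead. This proves (a). Property (b) follows from $(*)$, and (c) from the diameter bound on groups. The partition $\Pi_f$ starts the phase with at most $2k$ groups, and each update creates at most one new representative. This gives the bounds of $3k$ on groups and on insertions into $Y$.

There are $O(T/k)$ descents in total. Indeed, the stack grows by at most one per phase, and a descent with $g=b$ shrinks it. A descent with $g=b+1$ either ends the loop or is followed by one with $g=b$. Any other descent ends the loop.

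### 5.3 The descent

Let $Q$ be the set of points of level $f$. Let $W$ consist of $Q$ and the representatives of $\Pi_b$. Then $W$ is $7r_b$-dense in $P$.

The descent keeps an *index* $g$, initially $f-1$, such that $P$ is $r_g$-narrow. It also keeps a partition of $W$ into fewer than $K$ *regions* of diameter at most $7r_{g+1}$, each with one member as its center. Initially the regions are the groups of the newly built $\Pi_f$, restricted to $W$. They are read from the forest in $O(|W|)$ time.

Two regions, possibly equal, are *adjacent* if their centers are within $r_{g+2}$. We store the adjacency lists, computing the initial ones in $O(K^2)$ time. The triangle inequality gives:

> $(**)$ Points within $r_{g+1}$ of each other lie in adjacent regions. Points in adjacent regions are within $2r_{g+2}$ of each other.

A *round* on $X\subseteq W$ with radius $s\le r_g$ starts with $U=X$ and repeats the following until $U$ is empty. Draw a uniform pivot $c\in U$. Compare it with all other points of $U$ in regions adjacent to its own. Remove $c$ and the points within $s$ of it from $U$; they form the *ball* of $c$.

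We store $U$ both as an array, for sampling, and as one list per region. By $(**)$, the pivots of a round are $s$-separated. A comparison *fails* if the distance exceeds $s$.

**Search rounds.** While $g\ge b+2$, run a round on $W$ with $s=r_{g-1}/4$.

- If it draws a $K$-th pivot, abort it and end the search. Then $P$ is $(r_{g-1}/4)$-wide.
- Otherwise $P$ is a union of fewer than $K$ sets of diameter at most $r_{g-1}/2+14r_b\le r_{g-1}$. Make the balls the new regions, with their pivots as centers, and decrease $g$ by one. By $(**)$, the new adjacency lists can be computed by examining only pairs of pivots in adjacent old regions.

**Final round.** After the search, run a round on $Q$ with $s=r_{g-2}$. In this round, a point is *ejected* from $U$ as soon as it has failed $K$ comparisons with pivots of the round. The balls and the ejected singletons are the new cells.

This gives everything required in step 2.

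### 5.4 Running time

The following packing bound controls the work across all scales at once.

**Lemma 7.** Let $P$ be $r_h$-narrow and let $x$ be any point. For each $g\ge h+2$, let $A_g\subseteq P$ be an $r_{g-2}$-separated set whose points $y$ satisfy
$$r_{g-2}/2<d(x,y)\le3r_{g+2}.$$
Then $\sum_g|A_g|\le5K$. If the lower bound on $d(x,y)$ is dropped, the bound increases by at most the number of nonempty sets.

*Proof.* If $g'\ge g+5$, points of $A_{g'}$ and $A_g$ are more than $r_{g+3}/2-3r_{g+2}>r_h$ apart. So the sets in one residue class modulo $5$ are disjoint, and their union is $r_h$-separated. It therefore has fewer than $K$ points. For the last statement, an $r_{g-2}$-separated set has at most one point within $r_{g-2}/2$ of $x$. ∎

**Lemma 8.** In expectation, all descents together create $O(T)$ cells and take $O((k+\Lambda)T)$ time.

*Proof.* Within a descent, each index is used by at most two rounds. If a point of $Q$ ends a descent at level $g$, its next descent as a member of $Q$ starts at index $g-1$. So over its whole life, as a member of $Q$, a point takes part in at most two rounds of each index.

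*Setup and successful comparisons.* These cost $O(1)$ per point per round. The members of $Q$ contribute $O(\Lambda T)$ in total. The representatives of $\Pi_b$ contribute $O(k\Lambda)$ per descent, which is also $O(\Lambda T)$ in total.

*Failed comparisons.* Condition on the history before a draw. Join two points of $U$ if their regions are adjacent and their distance exceeds $s$. If this graph has $m$ edges, the expected number of failed comparisons is $2m/|U|$. The expected number in which the pivot outlives the other point is $m/|U|$. Up to a factor of two, it therefore suffices to count the latter.

Fix a point $p$ and consider its rounds as a member of $Q$. Let its last such descent end at index $h$. At that moment $P$ is $r_h$-narrow, and it contains every pivot from these rounds that outlives $p$.

In a round of index $g$, the pivots with which $p$ fails are $r_{g-2}$-separated and have distance in $(r_{g-2},2r_{g+2}]$ from $p$. Apply Lemma 7 twice, since each index is used at most twice. Over all indices $g\ge h+2$, at most $10K$ of these pivots outlive $p$. The indices $h$ and $h+1$ account for at most four rounds, with at most $K$ failures each. The total for $p$ is at most $14K$.

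The same bound holds within one descent for each representative of $\Pi_b$. Hence the expected total number of failed comparisons is $O(KT)$.

*Number of cells.* Each ejection uses $K$ failures, so there are $O(T)$ ejections in expectation.

Now consider the pivots of a final round of index $g$. Apart from the $K$ longest-lived, each pivot $p$ is outlived by $K$ active, $r_{g-2}$-separated points. While $p$ is active, no descent can then end at an index at most $g-2$. So $p$ belongs to $Q$ in at most one later descent, and each point is a pivot of this kind at most twice. The final rounds thus have at most $2T+K\cdot O(T/k)=O(T)$ pivots in total.

*Adjacency lists.* Scanning the adjacent regions costs $O(K)$ for each pivot of a final round, which is $O(KT)$ in total. Within a descent, scanning and building lists costs $O(K^2)$ for each of the first search round, the last completed one, and the aborted one.

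It remains to treat the other search rounds. Let $h$ be the final index, and let $Z$ be the set of pivots of the last completed search round. Then $|Z|<K$, and $Z$ is $(r_h/4)$-dense in $W$. In a remaining round, of index $g\ge h+2$, charge each pivot $c$ to a point $z\in Z$ within $r_h/4$ of it. The pivots are $(r_{g-1}/4)$-separated, so each $z$ is charged at most once per round.

The work for $c$ is proportional to the number of regions adjacent to its own, plus the number of pivots in those regions. The region centers are pivots of the preceding round. So these centers and these pivots form two $r_{g-2}$-separated sets within $3r_{g+2}$ of $z$. By Lemma 7, the total charge to $z$ is $O(K+\Lambda)$. This gives $O(K(K+\Lambda))$ per descent, as required. ∎

We can now finish the proof of Proposition 6. Insertions into the sets $V_i$ arise in three ways:

- $O(1)$ per update, from new or replaced representatives;
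- $O(k)$ per phase and per descent, from Refresh after the floor changes;
- at most two per cell created in a descent.

Their expected total is $O(T)$, and deletions do not outnumber insertions. There are $O(T/k)$ tester queries. By Lemma 5, all testers together take $O(kT)$ expected time. Gonzalez's algorithm costs $O(k^2)$ per phase. The forest and the Refresh scans cost $O(k+\Lambda)$ per update, beyond work already charged. Lemma 8 covers the descents. ∎

## 6. Proof of Theorem 1

Run the structure of Proposition 6. Put $\eta=\varepsilon/8$. The *grid* of an interval $[a,b]$ consists of the numbers $a(1+\eta)^m\le b$, for integers $m\ge0$. Each grid below has $O(w)$ elements, where $w=\varepsilon^{-1}\log(2/\varepsilon)$.

We maintain *candidate* solutions, each labeled by a radius $\rho$, using instances of Lemma 4 with their own ranks. These instances never influence Section 5. After conditioning on the randomness of that section, their updates are fixed, so Lemma 4 applies.

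### Radii near the floor

On each $V_i$, maintain the $\rho$-greedy run for every $\rho$ in the grid of $[r_i/20,\,2r_{i+2}]$, creating these instances on first use. This takes $O(wkT)$ expected time. The candidates are the center sets of the runs on $V_{f-1}$.

By (b), such a candidate with at most $k$ points has radius at most
$$\rho+7r_{f-2}\le(1+140/\beta)\rho.$$
If $D\le r_{f+1}$, then by (a) the grid contains some $\rho\in[D,(1+\eta)D]$. Its candidate has at most $k$ points.

### Larger radii

In each phase, build nested sets $N_f\supseteq\dots\supseteq N_{\Lambda+3}$ from the at most $3k$ points that enter $Y$. Deleted points stay in these sets until the phase ends.

When $y$ arrives, let $h(y)$ be the least $j\in[f,\Lambda+3]$ such that some $z\in N_j$ is within $r_j$ of $y$. Make this $z$ the parent of $y$. If there is no such $j$, put $h(y)=\Lambda+4$. Add $y$ to every $N_j$ with $j<h(y)$. This takes $O(k+\Lambda)$ time, because we can take the nearest $z$ with $h(z)>f$ and $d(y,z)\le r_{h(z)-1}$.

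Each $N_j$ is $r_j$-separated. Let $a_j(y)$ be the first point of $N_j$ on the parent chain starting at $y$. The values of $h$ strictly increase along this chain, so $d(y,a_j(y))\le2r_j$. Call $z\in N_j$ *live* if $z=a_j(y)$ for some $y$ currently in $Y$. We keep lists of these witnesses $y$, at cost $O(\Lambda)$ per change to $Y$.

For $j\le\Lambda$, call $z\in N_j$ *crowded* if another point of $N_j$ is within $2r_{j+2}$. A crowded point stays crowded during the phase. Let $m_j$ be the final number of crowded points of $N_j$.

Since $N_{j+3}$ is $4r_{j+2}$-separated, the crowded points of $N_j$ that lie in $N_{j+3}$ have distinct nearby points in $N_j\setminus N_{j+3}$. Therefore
$$m_j\le2|N_j\setminus N_{j+3}|,\qquad\text{and so}\qquad\sum_jm_j\le18k.\tag{2}$$
A pair $y,z$ can cause crowding only at the three scales just below $\min\{h(y),h(z)\}$. So all newly crowded points are found in $O(k)$ time per arrival.

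For each $j\in[f,\Lambda]$ and each $\rho$ in the grid of $[r_{j+1},2r_{j+2}]$, maintain the $\rho$-greedy run on the live crowded points of $N_j$, again creating instances on first use. Each instance receives $O(k)$ updates per phase, at expected cost $O(m_j)$ each. By (2), the total is $O(wk^2)$ per phase.

The candidate for $(j,\rho)$ consists of the centers of this run and all live uncrowded points of $N_j$. It is $\rho$-separated. If it has at most $k$ points, it is $\rho$-dense among the live points. Replacing each of its points by a witness then gives active centers with radius at most
$$7r_f+2r_j+\rho+2r_j\le(1+11/\beta)\rho.$$

Suppose $D>r_{f+1}$, and choose $j\ge f$ with $r_{j+1}<D\le r_{j+2}$. The grid for $j$ contains some $\rho$ with
$$D+4r_j\le\rho\le(1+\eta)(1+4/\beta)D.$$
The witnesses of its candidate are $D$-separated, so that candidate has at most $k$ points.

### The output

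Among all candidates with at most $k$ points, output one with the smallest label $\rho$, using witnesses where needed. In both cases above, its radius is at most
$$(1+140/\beta)\rho\le(1+140/\beta)(1+\eta)(1+4/\beta)D\le e^{\varepsilon/5}D\le(2+\varepsilon)\mathrm{OPT}.$$

Candidate sizes are kept in counters. At a scale without crowded points, all radii give the same candidate, so we inspect only the smallest. By (2), there are $O(k)$ other scales. Choosing and listing the output therefore takes $O(wk+\Lambda)$ time.

The expected total time is $O((wk+\Lambda)T)$, which proves Theorem 1. ∎

## 7. Adaptive adversaries

### Proof of Theorem 3(a)

We may assume $N$ is large. Let $s$ be the largest integer such that $n=300s^5$ satisfies $12n\le N$. Take disjoint sets $X,B,A$ of $n$ points each. Split $B$ into $s$ equal blocks $B_i$, and $A$ into $s^2$ equal blocks $A_{ij}$. Add $k-3$ *remote* points at distance $4$ from every other point.

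In the *base metric*, distances between distinct non-remote points are as follows.

| | $X$ | $B$ | $A$ |
|---|---|---|---|
| $X$ | 1 | 2 | 3 |
| $B$ | 2 | 2 | 3 |
| $A$ | 3 | 3 | 2 |

**The planted metric.** Choose $(i,j)$ uniformly, and then choose $u\in X$, $v\in B_i$ and $y\in A_{ij}$ uniformly. Form $S$ by including each non-remote point independently with probability $1/s$. Change the following distances:

- $d(u,b)=1$ for $b\in B_i$;
- $d(v,a)=1$ and $d(u,a)=2$ for $a\in A_{ij}\setminus\{y\}$;
- $d(y,z)=4$ for $z\in S\setminus\{v,y\}$.

To check that this is a metric, note that a violating triangle has sides $(1,1,3)$, $(1,1,4)$ or $(1,2,4)$. It cannot contain a remote point. The endpoints of a path of two unit edges both lie in $X\cup B_i$, or both lie in $\{u\}\cup(A_{ij}\setminus\{y\})$, so they are within distance $2$. In a triangle with sides $(1,2,4)$, the long side is some pair $yz$. Since $y$ has no unit edge, $z$ has a unit edge to a point at distance $2$ from $y$, and that point lies in $A$. This forces $z=v$, which was excluded.

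By inspecting the three rules, any fixed pair has its distance changed with probability at most $2/(ns)$.

**The adversary.** Its strategy does not depend on the metric. It first inserts $X$ and the remote points. Then, for each $i'\in[s]$, it does the following.

1. Insert $B_{i'}$.
2. For each $j'\in[s]$, insert $A_{i'j'}$, perform $5s^3$ *tests*, and delete what remains of $A_{i'j'}$.
3. Delete what remains of $B_{i'}$.

A test reads the current output. If the output has at most three non-remote centers, the test deletes them. Otherwise it deletes nothing. There are at most $6n+k\le N$ updates.

**Analysis.** Suppose the algorithm makes at most $ns/10$ queries in expectation on the base metric. Run it on that metric, and independently draw a planted metric. Consider three events.

1. *No queried distance is changed by the planting.* This fails with probability at most $(ns/10)\cdot2/(ns)=0.2$.
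2. *No test deletes $u$, $v$ or $y$.* Tests delete at most $15s^5$ points, and each fixed non-remote point is one of $u,v,y$ with probability $1/n$. So this fails with probability at most $0.05$.
3. *Some test for the planted block $A_{ij}$ deletes a subset of $S$.* The sets deleted by its tests are disjoint and have size at most $3$. So this fails with probability at most $(1-s^{-3})^{5s^3}<0.01$.

All three hold with probability greater than $0.7$. By the first event, the execution on the planted metric is then identical. Consider the output read by the test in the third event. At that moment $u,v,y$ and the remote points are active and cover $P$ with radius $1$.

If the output has more than three non-remote centers, it omits a remote point. Otherwise all its non-remote centers lie in $S\setminus\{v,y\}$, so $y$ is at distance $4$ from every center. Either way its radius is $4$.

By averaging, some fixed planted metric makes the algorithm fail with probability greater than $1/2$. A correct algorithm must therefore make more than $ns/10=\Omega(N^{6/5})$ expected queries on the base metric. ∎

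### Proof of Theorem 3(b)

Maintain layers $P=U_1\supseteq U_2\supseteq\cdots$. To build from layer $j$, put $m=|U_j|$. If $m\le64k$, this is the last layer.

Otherwise draw $16kt$ independent uniform samples from $U_j$, where $t$ is a sufficiently large multiple of $\log N$. For $p\in U_j$, let $a(p)$ be the distance to its $t$-th nearest sample. By Chernoff bounds, with high probability every $p$ satisfies
$$|\{q\in U_j:d(p,q)\le a(p)\}|\ge\frac m{32k},\qquad|\{q\in U_j:d(p,q)<a(p)\}|<\frac m{8k}.\tag{3}$$
Let $U_{j+1}$ consist of the $\lceil m/2\rceil$ points with the largest values $a(p)$, and let $\rho_j$ be the least of these values. Continue building from layer $j+1$.

Apply every insertion and deletion to all layers. Rebuild from layer $j$ as soon as more than $m/(64k)$ updates have occurred since it was built. There are $O(\log N)$ layers, and rebuilding from layer $j$ costs $O((m+1)k\log N)$. The amortized cost is therefore $O(k^2\log^2N)$.

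We claim that $\rho_j\le2\,\mathrm{OPT}$ until layer $j$ is rebuilt. Otherwise every optimal cluster has diameter below $\rho_j$. By (3), the $k$ optimal clusters then contain fewer than $m/8$ original members of $U_{j+1}$. But at least $m/2-m/64$ of those members are still active, a contradiction.

By (3) again, every $p\in U_j\setminus U_{j+1}$ still has at least $m/(64k)$ points of $U_j$ within $\rho_j$, while $|U_j|\le2m$. After each update, draw $O(k\log N)$ fresh samples from every layer and add the whole last layer. With high probability, the resulting set of $O(k\log^2N)$ active points is $2\,\mathrm{OPT}$-dense in $P$.

Gonzalez's algorithm chooses at most $k$ centers covering this set within $D\le2\,\mathrm{OPT}$, in $O(k^2\log^2N)$ time. Their radius on $P$ is at most $4\,\mathrm{OPT}$. Every sample is drawn after the set being sampled is determined, so the probability bounds hold against an adaptive adversary. ∎
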